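# A Wronskian proof of Fujita's theorem on the K-stability of hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita determined which log Fano hyperplane arrangements are K-semistable, K-polystable, K-stable and uniformly K-stable. We prove his full theorem directly from the definition of the Donaldson–Futaki invariant. The main step is to compute one Wronskian at a general point of a component of the central fibre. The proof uses no minimal model program, no valuative criterion and no prior stability result for projective space.

## 1. Introduction

We work over $\mathbb C$. Let $X=\mathbb P^n$ with $n\ge1$, let $H$ be a hyperplane, and let $V$ be the space of linear forms on $X$. Let $\Delta=\sum d_iH_i\neq0$, where $d_i\in\mathbb Q_{>0}$ and the $H_i=\{\ell_i=0\}$ are distinct hyperplanes. Assume that $(X,\Delta)$ is log Fano, that is, it is klt and $d:=\sum d_i<n+1$. Put
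$$\tau=\frac d{n+1}\in(0,1),\qquad \Gamma=\frac1\tau\Delta=\sum\gamma_iH_i ,$$
so that $K_X+\Gamma\sim_{\mathbb Q}0$. A *flat* is a nonempty intersection $W$ of one or more of the $H_i$. Write $c(W)=\operatorname{codim}W$ and $d(W)=\sum_{H_i\supset W}d_i$.

The pair $(X,\Gamma)$ is *of class* $\mathcal P$ if $V$ is a direct sum of nonzero subspaces $V_j$, called *blocks*, such that:

- every $\ell_i$ lies in a block;
- the $\ell_i\in V_j$, with weights $\gamma_i$, have total weight $\dim V_j$ and define a klt pair on $\operatorname{Proj}\operatorname{Sym}V_j$.

The klt condition is empty when $\dim V_j=1$. This is [F1, Definition 5.4], written in terms of linear forms.

**Theorem** (Fujita [F1, Theorem 1.5])**.**

1. *The following are equivalent: $(X,\Delta)$ is K-semistable; $(X,\Gamma)$ is lc; $c(W)/d(W)\ge (n+1)/d$ for every flat $W$.*
2. *The following are equivalent: $(X,\Delta)$ is uniformly K-stable; $(X,\Delta)$ is K-stable; $(X,\Gamma)$ is klt; $c(W)/d(W)>(n+1)/d$ for every flat $W$.*
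3. *$(X,\Delta)$ is K-polystable if and only if $(X,\Gamma)$ is of class $\mathcal P$.*

### Previous proofs

Fujita's is the only published proof of the full theorem that I know. It rests on:

- Li and Xu's reduction to special test configurations [LX], which uses the minimal model program;
- the valuative criteria of Li and Fujita [Li, F2, F3], and a further criterion for K-polystability developed in [F1];
- the K-semistability of $\mathbb P^n$ (see [Ke, Li, BJ]);
- the Mustață–Teitler formula for log canonical thresholds [Mu, Te], and a classification of lc places by iterated blowups.

The shortest alternative I know is to assemble a proof from interpolation of K-stability, as in [ADL], together with [Mu, Te] and the geometric invariant theory of point configurations [Hu]. This takes the K-polystability of $\mathbb P^n$ as an input. The proofs of that fact known to me use Kähler–Einstein metrics [Be] or the minimal model program [Zh].

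### What is new

The proof below treats an arbitrary test configuration without modifying it, and uses none of the results just listed. The Donaldson–Futaki invariant is a positive combination of two kinds of terms, indexed by the components of the central fibre. A Jacobian bounds one kind and a Wronskian bounds the other (Lemma 4). The same lemma gives semistability, uniform stability with an explicit constant, and the equality case needed for polystability.

Several ideas are borrowed. Interpolating between $0$ and $\Gamma$ is Fujita's strategy [F1, §6]. Decomposing along the central fibre and Lemma 3 are standard [BHJ, De], as is the Jordan–Hölder argument in §5 (compare [Hu]). Estimating vanishing orders by a Wronskian is classical, as in Cartan's second main theorem [Ca]. Park and Won [PW] used the fact that polynomials of degree at most $m$ give all $m$-jets to prove that $\mathbb P^2$ is K-semistable, by way of Newton polygons.

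Beyond basic algebraic geometry, we quote three standard facts.

**(A)** A smooth variety with a reduced simple normal crossing divisor is an lc pair [KM, Corollary 2.31].

**(B)** *Serre vanishing and asymptotic Riemann–Roch.* Let $\mathcal X$ be a projective variety of dimension $n+1$, let $\pi\colon\mathcal X\to\mathbb P^1$ be a morphism, and let $M$ be a $\pi$-ample Cartier divisor. For $m\gg0$,
$$\chi(\pi_*\mathcal O(mM))=\chi(\mathcal O(mM))=\frac{M^{n+1}}{(n+1)!}\,m^{n+1}+O(m^n).$$

**(C)** *Zariski's lemma.* Let $\mathcal Y$ be a normal projective variety of dimension $n+1$, fibred over $\mathbb P^1$ with connected fibres. Let $G$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor supported on the fibre $\mathcal Y_0$. If $M_1,\dots,M_{n-1}$ are relatively nef, then $G^2\cdot M_1\cdots M_{n-1}\le0$. If they are relatively ample, equality forces $G$ to be a multiple of $\mathcal Y_0$. This follows from the surface case by taking hyperplane sections [LX, Lemma 1]; adding fibres to the $M_i$ does not change the product.

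## 2. Linear algebra

For a subspace $U\subseteq V$ put $\gamma(U)=\sum_{\ell_i\in U}\gamma_i$. Call $U$ *tight* if $\gamma(U)=\dim U$. Both $0$ and $V$ are tight. Set
$$\theta=\max_{0\ne U\ne V}\frac{\gamma(U)}{\dim U}=\max_{W\text{ flat}}\frac{(n+1)\,d(W)}{d\cdot c(W)} .$$
The maxima agree because $U$ may be replaced by the span of the $\ell_i$ it contains. So the numerical conditions in parts 1 and 2 of the theorem say that $\theta\le1$ and $\theta<1$.

Let $\rho\colon Y\dashrightarrow X$ be a dominant rational map from a normal variety, and let $E\subset Y$ be a prime divisor. Since $\rho$ is defined in codimension one, any divisor $B$ on $X$ has a pullback $\rho^*B$. Let $v_E(B)$ be its coefficient along $E$. Write $v_E(\ell)=v_E(\{\ell=0\})$, with $v_E(0)=\infty$. The subspaces $U_k=\{\ell\in V: v_E(\ell)\ge k\}$ form a filtration
$$V=U_0\supsetneq U_1\supseteq U_2\supseteq\cdots$$
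that ends in $0$.

A basis $z_0,\dots,z_n$ of $V$ is *adapted* to $E$ if $z_0\notin U_1$ and each $U_k$ is spanned by part of the basis. Its *weights* are $a_j=v_E(z_j)$. Thus $a_0=0$, and $x_j=z_j/z_0$ has order $a_j$ along $E$. Put $w_E=\sum a_j$. Counting level by level gives
$$w_E=\sum_{k\ge1}\dim U_k,\qquad v_E(\Gamma)=\sum_{k\ge1}\gamma(U_k)\le\theta\, w_E. \tag{1}$$

**Lemma 1** (Mustață, Teitler)**.** *$(X,\Gamma)$ is lc if and only if $\theta\le1$, and klt if and only if $\theta<1$.*

*Proof.* Let $E$ be a prime divisor over $X$, and let $A_X(E)>0$ be its log discrepancy. Applying (A) to the coordinate hyperplanes of an adapted basis gives $w_E\le A_X(E)$. Hence $v_E(\Gamma)\le\theta A_X(E)$. Equality holds for the divisor obtained by blowing up a flat that attains $\theta$. ∎

Applied to a block $V_j$, Lemma 1 shows that the klt condition in the definition of class $\mathcal P$ means $\gamma(U)<\dim U$ for all $0\ne U\subsetneq V_j$.

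**Lemma 2.** *If $(X,\Gamma)$ is of class $\mathcal P$, then $\theta\le1$ and every tight subspace is a sum of blocks.*

*Proof.* For any $U$,
$$\gamma(U)=\sum_j\gamma(U\cap V_j)\le\sum_j\dim(U\cap V_j)\le\dim U.$$
Equality forces $U=\bigoplus_j (U\cap V_j)$, with each $U\cap V_j$ equal to $0$ or $V_j$. ∎

## 3. Test configurations

### Definitions

We use the definitions of [F1, §2.1], and always compactify over $\mathbb P^1$. Put $L=-(K_X+\Delta)$. A *test configuration* consists of a normal projective variety $\mathcal X$, a morphism $\pi\colon\mathcal X\to\mathbb P^1$, a $\pi$-ample $\mathbb Q$-line bundle $\mathcal L$, and a $\mathbb G_m$-action lifting the standard one. Over $\mathbb P^1\setminus0$ it is equivariantly identified with $(X,L)\times(\mathbb P^1\setminus0)$.

Let $t$ be the coordinate on $\mathbb A^1\subset\mathbb P^1$, let $\rho\colon\mathcal X\dashrightarrow X$ be the projection, and let $\Delta_{\mathcal X}$ be the closure of $\Delta\times(\mathbb P^1\setminus0)$. Write $\mathcal L=(n+1-d)\mathcal H$, so that $\mathcal H$ extends $H$. The Donaldson–Futaki invariant and the norm $J=J^{\rm NA}$ are
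$$\mathrm{DF}=\tfrac n{n+1}(n+1-d)\,\mathcal H^{n+1}+\mathcal H^n\cdot(K_{\mathcal X/\mathbb P^1}+\Delta_{\mathcal X}),$$
$$J=(n+1-d)\Big(\mathcal H\cdot H^n-\tfrac1{n+1}\mathcal H^{n+1}\Big).$$
Here $H$ also denotes its pullback to $X\times\mathbb P^1$. Classes on different models are intersected on a common model.

Adding a rational multiple of $\mathcal X_0$ to $\mathcal H$ changes neither number, and as usual we do not distinguish such polarizations. **We always normalize so that $\mathcal H^{n+1}=0$.**

The configuration is *trivial* if $\mathcal X\dashrightarrow X\times\mathbb P^1$ is an isomorphism. It is a *product* if $(\mathcal X,\Delta_{\mathcal X})|_{\mathbb A^1}\cong(X,\Delta)\times\mathbb A^1$. The pair $(X,\Delta)$ is:

- *K-semistable* if $\mathrm{DF}\ge0$ for all test configurations;
- *K-polystable* if, in addition, $\mathrm{DF}=0$ only for products;
- *K-stable* if $\mathrm{DF}>0$ for all nontrivial test configurations;
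- *uniformly K-stable* if there is $\delta\in(0,1)$ with $\mathrm{DF}\ge\delta J$ for all test configurations.

### A formula for DF

Let $E$ run over the components of $\mathcal X_0$. Put $\mu_E=\mathcal H^n\cdot E>0$ and write
$$\mathcal H\sim_{\mathbb Q}\rho^*H-\sum s_EE,\qquad K_{\mathcal X/\mathbb P^1}=\rho^*K_X+\sum r_EE .$$
Thus $r_E$ is the order along $E$ of the Jacobian of $(\rho,\pi)$. We also have $\Delta_{\mathcal X}=\rho^*\Delta-\sum v_E(\Delta)E$, so
$$K_{\mathcal X/\mathbb P^1}+\Delta_{\mathcal X}\sim_{\mathbb Q}-(n+1-d)\mathcal H+\sum\big(r_E-v_E(\Delta)-(n+1-d)s_E\big)E.$$
Since $\Delta=\tau\Gamma$ and $n+1-d=(1-\tau)(n+1)$, intersecting with $\mathcal H^n$ gives
$$\mathrm{DF}=\sum_E\mu_E\Big[(1-\tau)\big(r_E-(n+1)s_E\big)+\tau\big(r_E-v_E(\Gamma)\big)\Big]. \tag{2}$$

### Comparing two configurations

**Lemma 3.** *Any two normalized test configurations $(\mathcal X,\mathcal H)$ and $(\mathcal X',\mathcal H')$ satisfy*
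$$0\le\mathcal H\cdot\mathcal H'^{\,n}\le n\,\mathcal H^n\cdot\mathcal H'.$$
*If $\mathcal H\cdot\mathcal H'^{\,n}=0$, the natural map $\mathcal X\dashrightarrow\mathcal X'$ is an isomorphism.*

*Proof.* On the normalized graph $\mathcal Y$ of this map, $\mathcal H-\mathcal H'\sim_{\mathbb Q}G$ with $G$ supported on $\mathcal Y_0$. Put $h_k=\mathcal H^k\cdot\mathcal H'^{\,n+1-k}$. By (C),
$$h_{k+1}-2h_k+h_{k-1}=G^2\cdot\mathcal H^{k-1}\cdot\mathcal H'^{\,n-k}\le0\qquad(1\le k\le n).$$
So $(h_k)$ is concave with $h_0=h_{n+1}=0$, which gives $0\le h_1\le nh_n$.

If $h_1=0$, then all $h_k$ vanish, so $G^2\cdot(\mathcal H+\mathcal H')^{n-1}=0$. As $\mathcal H+\mathcal H'$ is relatively ample on $\mathcal Y$, (C) shows that $G$ is a multiple of $\mathcal Y_0$. Then $\mathcal H$ and $\mathcal H'$ are both relatively ample on $\mathcal Y$. The two projections from $\mathcal Y$ are therefore finite and birational, hence isomorphisms by normality. ∎

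Taking $\mathcal X'$ trivial, we find that $J>0$ for every nontrivial configuration, and that
$$0\le J\le n(n+1-d)\,\mathcal H^n\cdot\rho^*H=n(1-\tau)\sum_E\mu_E\,(n+1)s_E. \tag{3}$$

### Linear configurations

Take a basis $z_0,\dots,z_n$ of $V$ and integers $a_j\ge0$ with $a_0=0$. Glue $\mathbb P^n\times\mathbb A^1$, with homogeneous coordinates $u_j$, to $X\times(\mathbb P^1\setminus0)$ by
$$z_j=t^{a_j}u_j.$$
The resulting $\mathbb P^n$-bundle $\mathcal Z=\mathcal Z(z,a)$ is a test configuration, and it is nontrivial if $a\neq0$.

For $E=\mathcal Z_0$ we have $v_E(\sum c_jz_j)=\min\{a_j:c_j\ne0\}$. So the basis $z$ is adapted to $E$, with weights $a_j$. Every filtration $V=U_0\supsetneq U_1\supseteq\cdots$ ending in $0$ arises in this way.

The gluing formula gives $r_E=w_E$. The closures of the $n+1$ divisors $\{u_j=0\}$ have classes $\mathcal H+(s_E-a_j)E$ and have no common point. Their intersection number $\sum_j(s_E-a_j)$ therefore vanishes. With (1) and (2), this yields
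$$(n+1)s_{\mathcal Z_0}=\sum_j a_j,\qquad \mathrm{DF}(\mathcal Z)=\tau\sum_{k\ge1}\big(\dim U_k-\gamma(U_k)\big). \tag{4}$$

If $\ell_i=\sum c_jz_j$ lies in $U_k\setminus U_{k+1}$, the closure of $H_i\times(\mathbb P^1\setminus 0)$ is given over $\mathbb A^1$ by
$$\sum_j c_j\,t^{a_j-k}u_j=0. \tag{5}$$
So we may identify the space of linear forms on $\mathcal Z_0$ with $\bigoplus_k U_k/U_{k+1}$, and then $\ell_i$ specializes to its class $\bar\ell_i\in U_k/U_{k+1}$.

## 4. A Jacobian and a Wronskian

**Lemma 4.** *Let $E$ be a component of the central fibre of a normalized test configuration.*

(a) *We have $w_E\le r_E$. If equality holds, then $E$ is the birational transform of the central fibre of $\mathcal Z(z,a)$, for every basis $z$ adapted to $E$ with weights $a$.*

(b) *We have $(n+1)s_E\le r_E$.*

*Proof.* Fix an adapted basis and put $x_j=z_j/z_0$. Since $\mathcal X$ is normal, it is smooth at a general point of $E$. Choose local analytic coordinates $y_0,\dots,y_n$ there with $E=\{y_0=0\}$ and $t=y_0^b$, where $b\ge1$. Write $\operatorname{ord}$ for the order along $E$. The derivations $\partial/\partial y_1,\dots,\partial/\partial y_n$ kill $t$ and never lower $\operatorname{ord}$. Put
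$$T=\big(\partial x_j/\partial y_i\big)_{1\le i,j\le n},\qquad D=\det T .$$
The Jacobian of $(t,x_1,\dots,x_n)$ is $by_0^{b-1}D$, so
$$r_E=b-1+\operatorname{ord}D\ \ge\ \operatorname{ord}D .$$

(a) The entries in column $j$ of $T$ have order at least $a_j$. Hence $r_E\ge\operatorname{ord}D\ge w_E$.

If $r_E=w_E$, then $b=1$ and $\operatorname{ord}D=w_E$. The birational map $\mathcal X\dashrightarrow\mathcal Z(z,a)$ is given by the functions $t,\,x_1/t^{a_1},\dots,x_n/t^{a_n}$. They are regular at a general point of $E$, and their Jacobian $D/t^{w_E}$ does not vanish there. So the map is a local isomorphism at that point, and it sends $E$ birationally to $\mathcal Z_0$.

(b) Represent $\mathcal H$ by the divisor $\rho^*\{z_0=0\}-\sum_{E'}s_{E'}E'$. Let $m$ be large and divisible, and put $N=\binom{n+m}n$. The sheaf $\pi_*\mathcal O(m\mathcal H)$ is a vector bundle of rank $N$ on $\mathbb P^1$. Let $e$ be its degree. Its Euler characteristic is $e+N$, so (B) and $\mathcal H^{n+1}=0$ give
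$$e=O(m^n).$$

The monomials $x^\beta$ with $|\beta|\le m$ form a frame of this bundle over $\mathbb P^1\setminus0$. Choose a frame $f_1,\dots,f_N$ over $\mathbb A^1$. Then
$$f_i=\sum_\beta x^\beta M_{\beta i}(t),\qquad M\in \mathrm{GL}_N(\mathbb C[t^{\pm1}]),\qquad \det M\in\mathbb C^*\,t^{-e}.$$
Consider the Wronskian
$$\mathrm{Wr}=\det\big(\partial_y^\alpha f_i\big)_{|\alpha|\le m,\ 1\le i\le N},\qquad \partial_y^\alpha=\partial_{y_1}^{\alpha_1}\cdots\partial_{y_n}^{\alpha_n}.$$
Each $f_i$ is a section of $\mathcal O(m\mathcal H)$ and $v_E(z_0)=0$, so $\operatorname{ord}f_i\ge ms_E$. Therefore
$$\operatorname{ord}\mathrm{Wr}\ge mNs_E. \tag{6}$$

We now compute $\mathrm{Wr}$ exactly. By the chain rule with $t$ held fixed,
$$\partial_y^\alpha=\sum_{|\beta|\le|\alpha|}C_{\alpha\beta}\,\partial_x^\beta ,$$
where $C$ is block triangular with diagonal blocks $\operatorname{Sym}^kT$ for $0\le k\le m$. Hence
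$$\det C=\prod_{k=0}^m\det\operatorname{Sym}^kT=D^{mN/(n+1)} .$$
The last equality is a conjugation-invariant polynomial identity in $T$, so it suffices to check it for diagonal matrices. There it says that $\sum_{|\alpha|\le m}\alpha_j=mN/(n+1)$ for each $j$. This holds by the symmetry among the $n+1$ numbers $\alpha_1,\dots,\alpha_n,m-|\alpha|$.

The matrix $(\partial_x^\alpha x^\beta)_{|\alpha|,|\beta|\le m}$, ordered by degree, is triangular with diagonal entries $\alpha!$. Since
$$(\partial_y^\alpha f_i)=C\cdot(\partial_x^\alpha x^\beta)\cdot M,$$
we obtain
$$\mathrm{Wr}=c\,t^{-e}D^{mN/(n+1)}\qquad\text{with }c\in\mathbb C^*.$$
Now (6) gives
$$mNs_E\le -be+\frac{mN}{n+1}\operatorname{ord}D.$$
Divide by $mN\sim m^{n+1}/n!$ and let $m\to\infty$. We conclude that $(n+1)s_E\le\operatorname{ord}D\le r_E$. ∎

## 5. Proof of the theorem

### Parts 1 and 2

By Lemma 1, it remains to relate the stability conditions to $\theta$.

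Suppose $\theta\le1$, and take any test configuration. By (1) and Lemma 4, every component $E$ of its central fibre satisfies
$$(n+1)s_E\le r_E,\qquad v_E(\Gamma)\le\theta w_E\le\theta r_E.$$
Substituting into (2) and then using (3), we get
$$\mathrm{DF}\ \ge\ \tau(1-\theta)\sum_E\mu_Er_E\ \ge\ \frac{\tau(1-\theta)}{n(1-\tau)}\,J\ \ge\ 0 .$$
So $(X,\Delta)$ is K-semistable, and it is uniformly K-stable if $\theta<1$. Uniform K-stability implies K-stability, because $J>0$ for nontrivial configurations.

Conversely, let $0\ne U\subsetneq V$. By (4), the filtration $V\supset U\supset0$ gives a nontrivial linear configuration with
$$\mathrm{DF}=\tau\big(\dim U-\gamma(U)\big).$$
Hence K-semistability implies $\theta\le1$, and K-stability implies $\theta<1$.

### Part 3: K-polystability implies class $\mathcal P$

By part 1, $\theta\le1$. Choose a maximal chain of tight subspaces
$$V=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_q=0.$$
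By (4), a linear configuration with this filtration has $\mathrm{DF}=0$, so it is a product. Thus $(X,\Gamma)$ is isomorphic to the arrangement on the central fibre. That arrangement is given by the forms $\bar\ell_i$ with weights $\gamma_i$, the weights of coinciding hyperplanes being added. Each $\bar\ell_i$ lies in one summand of $\bigoplus_k U_k/U_{k+1}$.

For $U_{k+1}\subsetneq U\subseteq U_k$, the $\bar\ell_i$ lying in $U/U_{k+1}$ have total weight
$$\gamma(U)-\gamma(U_{k+1})\le\dim(U/U_{k+1}).$$
Equality holds exactly when $U$ is tight, which by maximality of the chain means $U=U_k$. By the remark after Lemma 1, the arrangement is of class $\mathcal P$, with blocks $U_k/U_{k+1}$.

### Part 3: class $\mathcal P$ implies K-polystability

By Lemma 2, $\theta\le1$, so $(X,\Delta)$ is K-semistable. Let $(\mathcal X,\mathcal H)$ be a test configuration with $\mathrm{DF}=0$, and fix one component $E$ of $\mathcal X_0$. All the differences in (2) are nonnegative, so they all vanish. Since $v_E(\Gamma)\le w_E\le r_E$, we get
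$$v_E(\Gamma)=w_E=r_E=(n+1)s_E. \tag{7}$$
We use these three equalities in turn.

By the first equality and (1), every subspace $U_k$ in the filtration of $E$ is tight. By Lemma 2 it is a sum of blocks. So $v_E$ is constant on the nonzero elements of each block, and a suitably ordered union of bases of the blocks is an adapted basis $z$. Let $a$ be its weights, and let $\mathcal Z=\mathcal Z(z,a)$, with normalized polarization $\mathcal H'$. Each $\ell_i$ lies in a block, so equation (5) does not involve $t$. Hence $\mathcal Z$ is a product configuration of $(X,\Delta)$.

By the second equality and Lemma 4(a), $E$ is the birational transform of $\mathcal Z_0$.

By the third equality and (4), $s_E=s_{\mathcal Z_0}$. Pulling $\mathcal H$ back to a common model and pushing it forward to $\mathcal Z$ therefore gives the class
$$\rho^*H-s_E\mathcal Z_0\sim_{\mathbb Q}\mathcal H'.$$
By the projection formula, $\mathcal H\cdot\mathcal H'^{\,n}=\mathcal H'^{\,n+1}=0$. Lemma 3 now shows that $\mathcal X\dashrightarrow\mathcal Z$ is an isomorphism. It is the identity over $\mathbb P^1\setminus0$, so it carries $\Delta_{\mathcal X}$ to $\Delta_{\mathcal Z}$. Hence $\mathcal X$ is a product, and $(X,\Delta)$ is K-polystable. ∎
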